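\documentclass{amsart}
\usepackage{amsmath, amsfonts, amssymb, stmaryrd}

\newtheorem{thm1}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\QK}{QK}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\pr}{pr}

\newcommand{\bP}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\al}{{\alpha}}
\newcommand{\la}{{\lambda}}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\drc}{{d_{\rm rc}}}
\newcommand{\dcl}{{d_{\rm cl}}}

\begin{document}

\title[A short proof of finiteness of quantum $K$-theory]
{A short proof of finiteness of\\ quantum $K$-theory in Picard rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Let $X$ be a flag variety of Picard rank one.  Buch, Chaput,
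  Mihalcea, and Perrin bounded the powers of $q$ in the quantum
  $K$-theory of $X$, assuming that its three-point Gromov-Witten
  varieties of large degree are rationally connected.  We give a short
  proof of their bound, which makes no use of boundary Gromov-Witten
  varieties.  A separate argument shows that the assumption always
  holds.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X = G/P$ be the quotient of a complex semisimple group by a
maximal parabolic subgroup, so that $\Pic(X) = \Z$.  The small quantum
$K$-theory ring $\QK(X)$ of Givental \cite{Giv} and Lee \cite{Lee}
deforms the Grothendieck ring $K(X)$ over $\Z\llbracket q\rrbracket$.
We write its product as
\[
\al \star \beta = \sum_{d \geq 0} (\al\star\beta)_d\, q^d \,,
\qquad \al,\ \beta,\ (\al\star\beta)_d \in K(X) \,.
\]
Curves of every degree contribute to the definition of this series, so
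it is not obvious that it is a polynomial.  This was first shown for
Grassmannians \cite{BM11} and cominuscule varieties \cite{BCMP13}.
Buch, Chaput, Mihalcea, and Perrin then found a criterion that makes
sense for every $X$ of Picard rank one.

To state it, let $M_d(x,y,z)$ be the \emph{Gromov-Witten variety} of
three-pointed stable maps of genus zero and degree $d$ whose marked
points go to $x,y,z \in X$.  Let $\dcl$ be the least number of lines
in a chain joining two general points of $X$.

\begin{thm1}[\cite{BCMP16}]\label{thm:main}
  Let $\drc$ be a positive integer such that, for each $d \geq \drc$,
  the variety $M_d(x,y,z)$ is rationally connected for general
  $(x,y,z) \in X^3$.  Then $(\al\star\beta)_d = 0$ for all $\al,\beta
  \in K(X)$ and all $d \geq \drc + \dcl$.
\end{thm1}

The original proof expands $(\al\star\beta)_d$ as an alternating sum
over boundary strata of the Kontsevich space.  It controls the
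singularities of these strata, of their images in $X^3$, and of their
fibers over $X^3$.  It then shows that the fibers are rationally
connected by the Graber-Harris-Starr theorem, and cancels the terms of
the sum.

Our proof needs none of these steps.  By definition, $\al\star\beta$
is obtained by applying $\Psi^{-1}$ to a series of three-point
invariants, where the operator $\Psi$ encodes the two-point
invariants.  Since $\Psi(1) = 1+q+q^2+\cdots$, the operator
$\Psi^{-1}$ turns a tail $q^m+q^{m+1}+\cdots$ into the single term
$q^m$.  We use this twice.  For the two-point series, it shows by
induction that $\Psi^{-1}$ has degree at most $\dcl$ in $q$.  For the
three-point series, whose coefficients are one fixed integer from
degree $\drc$ on, it gives the theorem.

The closest earlier argument is in \cite[\S\S2--3]{BCMP18}, from which
we take the operator $\Psi$ and the notation $\odot$.  It is shown
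there that $\Psi^{-1}$ is linear in $q$ when $X$ is cominuscule.  That
proof replaces curves of degree $d$ by chains of $d$ lines, which is
not possible in general.  We need only the obvious converse, that a
chain of $d$ lines is a curve of degree $d$.  The formula for $\Psi$
on Schubert classes is also known \cite{BCMP13, BM15}, and we include
its short proof.

Finiteness has since been established for all flag varieties, by Kato
\cite{Kato} and Anderson, Chen, and Tseng \cite{ACT}, and again by
Chow and Leung \cite{CL}.  Their proofs rest on semi-infinite flag
manifolds, zastava spaces, or the affine Grassmannian, and to our
knowledge they do not give the bound in Theorem~\ref{thm:main}.

The proof of Theorem~\ref{thm:main} is complete in
Sections~\ref{sec:stable}--\ref{sec:qk}.  Section~\ref{sec:unirat} is
an independent supplement which shows that $\drc$ always exists.

\begin{thm1}\label{thm:unirat}
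  If $d$ is large enough, then $M_d(x,y,z)$ is unirational for general
  $(x,y,z) \in X^3$.
\end{thm1}

\begin{remark}
  For cominuscule varieties and several other families, $M_d(x,y,z)$
  is even rational in large degrees \cite{BM11, CP}.  According to
  \cite[Remark~1.1]{BCMP16}, Starr has outlined a proof of rational
  connectedness for every $X$ of Picard rank one, using among other
  things the results of \cite{dJHS}.  Our argument does not use them.
\end{remark}

\section{Stable maps and Schubert varieties}\label{sec:stable}

We collect the standard results that will be used without proof.
Unirational and rationally connected varieties are understood to be
non-empty and irreducible.  Recall that a unirational projective
variety is rationally connected.

Fix a Borel subgroup $B \subset P$.  By a \emph{Schubert variety} we
mean an irreducible closed $B$-stable subvariety $\Omega \subset X$.
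It has rational singularities, and some unipotent subgroup of $B$ acts
simply transitively on its dense open $B$-orbit $\Omega^\circ$.  In
particular $\Omega$ is rational.  The classes $[\cO_\Omega]$ form a
basis of $K(X)$, and the pairing $(\al,\beta) \mapsto
\chi(\al\cdot\beta)$ given by the sheaf Euler characteristic is
perfect.  See \cite{Brion} and \cite[\S8.3]{Springer}.

For any flag variety and any effective degree, the Kontsevich space of
three-pointed stable maps of genus zero is a projective variety with
finite quotient singularities, hence with rational singularities
\cite{FP}.  It is irreducible and rational \cite{KP}.  For $d \geq 0$
we set $M_d = \Mb_{0,3}(X,d)$ and denote the evaluation map by $\ev =
(\ev_1,\ev_2,\ev_3) : M_d \to X^3$.  Thus $M_d(x,y,z) =
\ev^{-1}(x,y,z)$.

Rational connectedness enters through the following consequence of
\cite[Thm.~7.1]{Kollar}; see \cite[Thm.~3.1]{BM11} and
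\cite[Prop.~5.2]{BCMP13}.

\begin{thm}[Koll\'ar]\label{thm:gysin}
  If $Y$ and $Z$ are irreducible projective varieties with rational
  singularities, and $f : Y \to Z$ is a surjective morphism whose
  general fibers are rationally connected, then $f_*[\cO_Y] =
  [\cO_Z]$.
\end{thm}

\section{Two-point and three-point invariants}\label{sec:gw}

For $\al,\beta \in K(X)$ and $d \geq 0$ define
\[
(\al\odot\beta)_d = (\ev_3)_*(\ev_1^*\al \cdot \ev_2^*\beta) \in K(X) \,.
\]
We need this class in two cases: when $d$ is large, and when $\beta =
1$.

\begin{prop}\label{prop:three}
  If $\drc$ is as in Theorem~\ref{thm:main} and $d \geq \drc$, then
  $(\al\odot\beta)_d = \chi(\al)\chi(\beta) \cdot 1$.
\end{prop}
\begin{proof}
  Theorem~\ref{thm:gysin} gives $\ev_*[\cO_{M_d}] = [\cO_{X^3}]$.  Let
  $\pr_i : X^3 \to X$ be the projections.  By the projection and
  K\"unneth formulas, $(\al\odot\beta)_d = (\pr_3)_*(\pr_1^*\al \cdot
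  \pr_2^*\beta) = \chi(\al)\chi(\beta) \cdot 1$.
\end{proof}

For the second case we follow the argument of
\cite[Prop.~3.2]{BCMP13}.

\begin{lemma}\label{lem:cell}
  Let $Y$ be a unirational projective $B$-variety with rational
  singularities, and let $f : Y \to X$ be $B$-equivariant.  Then
  $\Omega = f(Y)$ is a Schubert variety, and $f^{-1}(\Omega^\circ)
  \cong \Omega^\circ \times F$ over $\Omega^\circ$, where $F$ is
  unirational and has rational singularities.  Moreover, $f_*[\cO_Y] =
  [\cO_\Omega]$.
\end{lemma}
\begin{proof}
  The image $\Omega$ is irreducible, closed, and $B$-stable.  Let $U
  \subset B$ act simply transitively on $\Omega^\circ$, and let $F$ be
  the fiber over a point of $\Omega^\circ$.  The action map $U \times
  F \to f^{-1}(\Omega^\circ)$ is an isomorphism.  The product of $F$
  with the affine space $U$ is therefore open in $Y$, so $F$ is
  unirational and has rational singularities.  The last claim follows
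  from Theorem~\ref{thm:gysin}.
\end{proof}

The \emph{curve neighborhood} of degree $d$ of a Schubert variety
$\Omega$ is the set $\Gamma_d(\Omega) = \ev_3(\ev_1^{-1}(\Omega))$,
where the evaluation maps are those of $M_d$.

\begin{prop}\label{prop:two}
  The set $\Gamma_d(\Omega)$ is a Schubert variety, and
  $([\cO_\Omega]\odot 1)_d = [\cO_{\Gamma_d(\Omega)}]$.
\end{prop}
\begin{proof}
  By Lemma~\ref{lem:cell}, the $G$-equivariant map $\ev_1 : M_d \to X$
  is a product over $X^\circ$, and its fiber $F$ is unirational with
  rational singularities.  The translates of $X^\circ$ cover $X$, so
  $\ev_1$ is a Zariski locally trivial fibration, and in particular
  flat.  Set $Y = \ev_1^{-1}(\Omega)$.  Then $\ev_1^*[\cO_\Omega] =
  [\cO_Y]$.  As a locally trivial fibration over $\Omega$ with fiber
  $F$, the variety $Y$ is unirational and has rational singularities.
  Now apply Lemma~\ref{lem:cell} to $\ev_3 : Y \to X$.
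\end{proof}

The neighborhood $\Gamma_1(\Omega)$ is the union of the lines that
meet $\Omega$.  Its $d$-fold iterate $\Gamma_1^d(\Omega)$ therefore
consists of the points joined to $\Omega$ by a chain of $d$ lines.  We
have
\begin{equation}\label{eq:chain}
  \Gamma_1^d(\Omega) \subset \Gamma_d(\Omega)
  \qquad\text{and}\qquad
  \Gamma_1^{\dcl}(\Omega) = X \,.
\end{equation}
The inclusion holds because a chain of $d$ lines is the image of a
stable map of degree $d$.  The equality holds because
$\Gamma_1^{\dcl}(\Omega)$ is closed, and is dense by the definition of
$\dcl$ and the homogeneity of $X$.

\section{Quantum $K$-theory}\label{sec:qk}

Set $\QK(X) = K(X)\llbracket q\rrbracket$ and $\al\odot\beta = \sum_d
(\al\odot\beta)_d\, q^d$.  Let $\Psi$ be the $\Z\llbracket
q\rrbracket$-linear endomorphism of $\QK(X)$ with $\Psi(\al) =
\al\odot 1$ for $\al \in K(X)$.  It is the identity modulo $q$, hence
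invertible.

By the projection formula, $\chi((\al\odot\beta)\cdot\sigma)$ is the
generating series of the $K$-theoretic Gromov-Witten invariants of
three classes $\al,\beta,\sigma \in K(X)$, and $(\!(\al,\sigma)\!) =
\chi(\Psi(\al)\cdot\sigma)$ is the quantum $K$-metric.  Givental's
product \cite{Giv} is defined by requiring that
$(\!(\al\star\beta,\sigma)\!) = \chi((\al\odot\beta)\cdot\sigma)$ for
all $\sigma$.  In other words,
\[
\al\star\beta = \Psi^{-1}(\al\odot\beta) \,.
\]
(The alternating sum in \cite[\S4]{BCMP16} is the expansion of this
formula by means of $\Psi^{-1} = \sum_r (1-\Psi)^r$.)
Proposition~\ref{prop:two} says that
\begin{equation}\label{eq:psi}
  \Psi[\cO_\Omega] = \sum_{d \geq 0} q^d\, [\cO_{\Gamma_d(\Omega)}] \,,
  \qquad\text{in particular}\qquad
  \Psi(1) = \sum_{d \geq 0} q^d \,.
\end{equation}

\begin{lemma}\label{lem:inverse}
  Let $\Omega$ be a Schubert variety with $\Gamma_1^m(\Omega) = X$,
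  where $m \geq 1$.  Then $\Psi^{-1}[\cO_\Omega]$ is a polynomial in
  $q$ of degree at most $m$.
\end{lemma}
\begin{proof}
  By \eqref{eq:chain} we have $\Gamma_d(\Omega) = X$ for $d \geq m$,
  so the terms of degree at least $m$ in $\Psi[\cO_\Omega]$ add up to
  $q^m\, \Psi(1)$.  Applying $\Psi^{-1}$ to \eqref{eq:psi} therefore
  gives
  \begin{equation}\label{eq:rec}
    \Psi^{-1}[\cO_\Omega] = [\cO_\Omega] - q^m
    - \sum_{0<d<m} q^d\, \Psi^{-1}[\cO_{\Gamma_d(\Omega)}] \,.
  \end{equation}
  The sum is empty if $m=1$.  For $0<d<m$ we have
  $\Gamma_1^{m-d}(\Gamma_d(\Omega)) \supset \Gamma_1^m(\Omega) = X$ by
  \eqref{eq:chain}, so $\Psi^{-1}[\cO_{\Gamma_d(\Omega)}]$ has degree
  at most $m-d$ by induction on $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Proposition~\ref{prop:three}, the terms of degree at least $\drc$
  in $\al\odot\beta$ add up to $\chi(\al)\chi(\beta)\, q^{\drc}\,
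  \Psi(1)$.  Hence
  \begin{equation}\label{eq:product}
    \al\star\beta = \chi(\al)\chi(\beta)\, q^{\drc}
    + \sum_{0 \leq d<\drc} q^d\, \Psi^{-1}\big((\al\odot\beta)_d\big) \,.
  \end{equation}
  Each class $(\al\odot\beta)_d$ is a linear combination of Schubert
  classes, and Lemma~\ref{lem:inverse} applies to all of these with $m
  = \dcl$.  The right hand side of \eqref{eq:product} is thus a
  polynomial of degree at most $\drc + \dcl - 1$.
\end{proof}

\begin{remark}
  Let $T \subset B$ be a maximal torus.  All maps used above are
  $T$-equivariant, and Theorem~\ref{thm:gysin} holds equivariantly.
  The proof therefore applies to $\QK_T(X)$, with $\chi$ taking values
  in the representation ring of $T$.
\end{remark}

\begin{remark}
  It is noted in \cite{BCMP16} that, for $X \neq \bP^1$, the vanishing
  also holds in degree $N = \drc+\dcl-1$.  This can be seen from our
  formulas as well.  By induction from \eqref{eq:rec}, the coefficient
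  of $q^m$ in $\Psi^{-1}[\cO_\Omega]$ is a multiple of $1$.  By
  \eqref{eq:product} the same is true for $(\al\star\beta)_N$, so it
  suffices to show that $\chi((\al\star\beta)_N) = 0$.  Since Schubert
  classes have Euler characteristic one, \eqref{eq:psi} and the
  symmetry of the marked points give, as in \cite{BCLM},
  \[
  \chi(\al\star\beta) = (1-q)\,\chi(\al\odot\beta)
  = \chi\big((1-q)\Psi(\al)\cdot\beta\big) \,.
  \]
  This has degree at most $\dcl$ by \eqref{eq:chain} and
  \eqref{eq:psi}.  If $X \neq \bP^1$, then no line contains three
  general points, so $\drc \geq 2$ and $N > \dcl$.
\end{remark}

\section{Unirational Gromov-Witten varieties}\label{sec:unirat}

We prove Theorem~\ref{thm:unirat} by lifting curves to $G/B$ and
modifying them along its $\bP^1$-fibrations.  The use of sections of
vector bundles to parametrize lifts of a rational curve is borrowed
from \cite{Perrin, CP}.

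We may assume that $G$ is simply connected.  Let $W$ be its Weyl
group.  For a parabolic subgroup $Q \supset B$, set $X_Q = G/Q$ and
let $\pi$ denote both of the projections $X_B \to X_Q$ and $X_B^3 \to
X_Q^3$.  Identify $H_2(X_B;\Z)$ with the coroot lattice, so that the
Schubert curves correspond to the simple coroots.  Fix a degree $\la
\in H_2(X_B;\Z)$ such that
\begin{equation}\label{eq:dominant}
  \langle \gamma, \la \rangle \geq 2
  \quad\text{for every simple root $\gamma$.}
\end{equation}
Then $\la$ is effective, and the same inequality holds for all
positive roots.  Let $H_Q$ be the space of morphisms $f : \bP^1 \to
X_Q$ of degree $\pi_*\la$, and let $\ev : H_Q \to X_Q^3$ be evaluation
at $0,1,\infty$.  The space $H_Q$ is non-singular, with tangent space
$H^0(f^*T_{X_Q})$ at $f$, and it is a dense open subset of
$\Mb_{0,3}(X_Q,\pi_*\la)$ \cite{FP}.  In particular $H = H_B$ is
irreducible and rational.  Let $p : H \to H_Q$ be composition with
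$\pi$.

\begin{lemma}\label{lem:smooth}
  The map $(p,\ev) : H \to H_Q \times_{X_Q^3} X_B^3$ is smooth.  In
  particular, the maps $p : H \to H_Q$ and $\ev : H \to X_B^3$ are
  smooth, and hence open.
\end{lemma}
\begin{proof}
  The source and target are non-singular.  Let $f \in H$, let $D
  \subset \bP^1$ be the divisor $\{0,1,\infty\}$, and set $\mathcal N
  = f^*T_\pi(-D)$, where $T_\pi$ is the relative tangent bundle of
  $X_B \to X_Q$.  The differential of $(p,\ev)$ at $f$ is the natural
  map $H^0(f^*T_{X_B}) \to H^0(f^*T_{X_B}/\mathcal N)$.  The bundle
  $\mathcal N$ has a filtration whose quotients are line bundles of
  degrees $\langle\gamma,\la\rangle - 3 \geq -1$, where $\gamma$ runs
  over the positive roots of the Levi factor of $Q$.  Thus
  $H^1(\mathcal N) = 0$, and the differential is surjective.  The
  claim about $p$ follows because $\pi$ is smooth, and the claim about
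  $\ev$ is the case $Q = G$.
\end{proof}

\begin{prop}\label{prop:descent}
  Let $(g_1B,g_2B,g_3B)$ be a point of $\ev(H)$.  For $w \in W$ set
  $C_w = \prod_{i=1}^3 g_iBwB/B \subset X_B^3$.  Then $H(w) =
  \ev^{-1}(C_w) \subset H$ is unirational.
\end{prop}
\begin{proof}
  The open set $\ev(H)$ meets the closure of $C_w$ at the given point,
  so $H(w)$ is non-empty.  It is non-singular by
  Lemma~\ref{lem:smooth}.  We use descending induction on the length
  of $w$.  If $w$ is the longest element, then $H(w)$ is open in $H$.
  Otherwise choose a simple reflection $s$ with $ws > w$, and set $Q =
  B \cup BsB$.  Then $\pi$ maps $C_w$ isomorphically onto its image $C
  \subset X_Q^3$, and $C_{ws}$ is a dense open subset of
  $\pi^{-1}(C)$.

  Set $S = \ev^{-1}(C) \subset H_Q$.  Since $S \cong H_Q
  \times_{X_Q^3} C_w$, Lemma~\ref{lem:smooth} shows that $p : H(w) \to
  S$ is smooth.  Let $S' \subset S$ be its open image.  As $\ev : H
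  \to X_B^3$ is open, $H(ws)$ is dense in $\ev^{-1}(\pi^{-1}(C)) =
  p^{-1}(S)$.  Therefore the open subset $H(ws) \cap p^{-1}(S')$ of
  $H(ws)$ dominates $S'$, and $S'$ is unirational by induction.

  Let $k$ be the function field of $S'$ and let $h : \bP^1_k \to X_Q$
  be the map given by its generic point.  Since $G$ is simply
  connected, $X_B = \bP(E)$ for a vector bundle $E$ of rank two on
  $X_Q$.  The lifts of $h$ to $X_B$ of degree $\la$ are the line
  subbundles of $h^*E$ of a fixed degree $-n$, that is, the nowhere
  vanishing sections of $h^*E(n)$ up to scalars.  Because $C_w \cong
  C$, the condition that a lift lies in $H(w)$ prescribes the fibers
  of the subbundle at $0,1,\infty$.  This is a $k$-linear condition on
  the section.  The generic fiber of $H(w) \to S'$ is thus a non-empty
  open subset of a projective space $\bP^r_k$.  By smoothness every
  component of $H(w)$ dominates $S'$.  Hence $H(w)$ is irreducible and
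  birational to $S' \times \bP^r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unirat}]
  Let $\mu$ be the sum of the positive coroots, let $a \geq 1$ be its
  image in $H_2(X;\Z) = \Z$, and let $\delta$ be the simple coroot
  whose image is $1$.  Given $d \geq 2a^2$, write $d = ba+c$ with $0
  \leq c < a$, and set $\la = b\mu + c\delta$.  This class has image
  $d$.  It satisfies \eqref{eq:dominant}, since
  $\langle\gamma,\la\rangle \geq 2b - 3c \geq 2$ for every simple root
  $\gamma$.

  Take $Q = P$.  By Lemma~\ref{lem:smooth}, $p(H)$ is a dense open
  subset of $M_d$ that dominates $X^3$.  For general $(x,y,z)$, the
  set $p(H) \cap M_d(x,y,z)$ is therefore non-empty and dense in
  $M_d(x,y,z)$.  Choose a point $(g_1B,g_2B,g_3B) \in \ev(H)$ over
  $(x,y,z)$, and let $w_P$ be the longest element in the Weyl group of
  $P$.  Then $C_{w_P}$ is dense in $\pi^{-1}(x,y,z)$, so $H(w_P)$ is
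  dense in $p^{-1}(M_d(x,y,z))$.  It follows that $M_d(x,y,z)$ is
  dominated by $H(w_P)$, which is unirational by
  Proposition~\ref{prop:descent}.
\end{proof}

\end{document}
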